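\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}

\begin{document}

\title{Severi varieties on arbitrary polarized abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nodal curves of every possible genus are known to exist on a general polarized abelian surface. We study what happens without the generality assumption. Let $(S,L)$ be any complex polarized abelian surface, of any type, and let $p$ be the arithmetic genus of the curves in $|L|$. We prove that $|L|$ contains integral nodal curves of each geometric genus $4\leq g\leq p$, unless $S$ contains an elliptic curve of degree one, in which case $|L|$ has no integral member. The same holds for $g=3$ if $L^2$ is divisible by $4$ or exceeds an absolute constant. For $g=2$ the statement is false in infinitely many types. We also show that, on any abelian surface, a general member of a maximal family of genus $3$ curves has, besides nodes, either at most four ordinary triple points or one ordinary quadruple point.
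\end{abstract}

\maketitle

\section{Introduction}

Let $(S,L)$ be a complex abelian surface with a polarization of type $(d_1,d_2)$. We set $n:=d_1d_2=L^2/2$, so that the curves in $|L|$ have arithmetic genus $p:=n+1$, and we write $\{L\}$ for the family of all their translates. The integral curves with exactly $\delta$ nodes as singularities form the Severi varieties $V_{|L|,\delta}(S)\subset |L|$ and $V_{\{L\},\delta}(S)\subset\{L\}$. When nonempty, these are smooth of dimensions $p-\delta-2$ and $p-\delta$, respectively (cf. \cite{LS} and \cite[\S 3]{KLM}). The problem is thus to decide for which $0\leq\delta\leq p-2$ they are nonempty.

Knutsen, Lelli-Chiesa and Mongardi \cite[Thm. 1.1]{KLM} proved nonemptiness in the whole range for a \emph{general} surface of type $(1,n)$. Knutsen and Lelli-Chiesa \cite{KL} extended this to a general surface of any type, and Zahariuc \cite{Za} determined the irreducible components for a general surface of type $(1,n)$. These results do not apply to a prescribed surface, since nodes may collide and curves may break under specialization. For an arbitrary $S$, Dedieu and Sernesi \cite{DS} showed that a general member of a maximal equigeneric family is nodal provided that its normalization is not trigonal. This gives no information in genera $3$ and $4$, where every curve carries a $g^1_3$.

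There is one evident obstruction. We call $(S,L)$ \emph{split} if $S$ contains an elliptic curve $F$ with $L\cdot F=1$. An integral curve in $|L|$ would then map isomorphically to the elliptic curve $S/F$, which is absurd as $p\geq 2$. Our first result says that nothing else can go wrong in geometric genus at least $4$.

\begin{thm}\label{thm:main1}
Let $(S,L)$ be any polarized abelian surface and let $0\leq\delta\leq p-4$. Then $V_{|L|,\delta}(S)$ and $V_{\{L\},\delta}(S)$ are nonempty if and only if $(S,L)$ is not split.
\end{thm}

In particular, they are nonempty for every polarization on every simple abelian surface. Outside finitely many types we can add one more node.

\begin{thm}\label{thm:main2}
There is an absolute constant $n_0$ with the following property. Let $(S,L)$ be any polarized abelian surface such that $n$ is even or $n\geq n_0$, and let $0\leq\delta\leq p-3$. Then $V_{|L|,\delta}(S)$ and $V_{\{L\},\delta}(S)$ are nonempty if and only if $(S,L)$ is not split.
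\end{thm}

The bound $\delta\leq p-3$ is optimal: whenever $n$ has two distinct prime factors, there are nonsplit surfaces of type $(1,n)$ with $V_{|L|,p-2}(S)=\emptyset$ (cf. Example \ref{ex:genus2}). So some generality assumption is really needed for the last value of $\delta$ in \cite{KLM,KL}. We do not settle the case $\delta=p-3$ for the finitely many types with $n$ odd and $n<n_0$. The constant $n_0$ comes from the uniform Manin--Mumford theorem, and we do not make it explicit.

Both theorems rest on a study of genus $3$ curves that is valid on every component of the equigeneric locus.

\begin{thm}\label{thm:genus3}
Let $(S,L)$ be any polarized abelian surface, and let $C$ be a general member of an irreducible component of the locus of integral curves of geometric genus $3$ in $\{L\}$. Then the singularities of $C$ other than nodes are either at most four ordinary triple points, or one ordinary quadruple point.
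\end{thm}

Such a curve need not be nodal (cf. Example \ref{ex:quadruple}), so the proof of Theorem \ref{thm:main2} requires choosing the right component.

\subsection{Methods of proof}
The surface is never deformed. We start from a stable map of genus $2$ given by an isogeny from a principally polarized surface, glue two points having the same image, and smooth. The resulting genus $3$ curves have ordinary singularities, and the issue is whether triple points persist.

If three points $x,y,z$ keep a common image along a maximal family, then $x+y+z+w$ is a canonical divisor for some $w$; this is the mechanism behind the result of \cite{DS}. Our main observation is that differentiating the Abel sum of this divisor forces $w$ to be a zero of one particular differential, which does not depend on the triple. This gives Theorem \ref{thm:genus3}. It also shows that smoothing one suitably chosen further node destroys all triple points at once, whence Theorem \ref{thm:main1}.

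For Theorem \ref{thm:main2} we must choose the two points to be glued. If the genus $2$ curve is smooth, its triple points are governed by torsion points of its Jacobian, as in \cite{KL}. For large $n$ we control them by the theorem of Gao, Ge and K\"uhne \cite{GGK} (see \cite{Un} for another use of uniform Manin--Mumford bounds in the study of curve singularities). For even $n$ we use a pencil of type $(1,2)$. If the genus $2$ curve is a union of two elliptic curves, its image is usually nonreduced. We then compute the smoothing to third order in terms of Weierstrass functions.

\subsection{Plan of the paper}
The deformation theory we need is collected in \S\ref{sec:def}. Theorem \ref{thm:genus3} is proved in \S\ref{sec:triple} and Theorem \ref{thm:main1} in \S\ref{sec:severi}. The two cases of Theorem \ref{thm:main2} occupy \S\ref{sec:jac} and \S\ref{sec:prod}.

\section{Deformations of maps to abelian surfaces}\label{sec:def}

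Write $S=V/\Lambda$ and fix a nonzero holomorphic $2$-form on $S$. For $g\geq 2$, let $\K_g$ be the stack of stable maps of genus $g$ to $S$ with class $[L]$. Every curve of this class has a translate in $|L|$. Cup product with an ample class maps $H^1(T_S)$ onto $H^2(\O_S)$, so by \cite[Thm. 2.4]{KT} the stack $\K_g$ has a perfect obstruction theory of virtual dimension $g$. Hence
\begin{equation}\label{eq:dim}
\text{every irreducible component of $\K_g$ has dimension at least $g$.}
\end{equation}

Let $f:X\to S$ be an \emph{unramified} member of $\K_g$, that is, a local embedding of the nodal curve $X$. Its normal bundle is $\omega_X$ by adjunction. By \eqref{eq:dim}, the base $B$ of its Kuranishi family $\X\to B$ is therefore smooth of dimension $g$ (cf. \cite[\S 2.2]{Za}). We write $f_t:X_t\to S$ for the members of this family, so that $T_tB=H^0(\omega_{X_t})$.

The infinitesimal translation by $v\in V$ is a section $\tau_v\in H^0(\omega_X)$, namely the pullback of the contraction of $v$ with the $2$-form. It vanishes at a smooth point if and only if $v$ is tangent to the corresponding branch. The sections $\tau_v$ form a plane $W\subset H^0(\omega_X)$.

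Near any point $x\in X$ the total space $\X$ is embedded in $S\times B$ as a hypersurface $\Phi_x=0$. In a suitable trivialization of $\omega_X$ at $x$, the differential of $\Phi_x$ at $(f(x),0)$ is
\begin{equation}\label{eq:dPhi}
d\Phi_x(v,\xi)=(\xi-\tau_v)(x).
\end{equation}
In particular, $\xi$ smooths a node $x$ to first order if and only if $\xi(x)\neq 0$, and so a general deformation smooths all nonseparating nodes. Moreover, if $x(t)$ is a section through a smooth point $x$ and $o(t):=f_t(x(t))$, then
\begin{equation}\label{eq:section}
\xi(x)=\tau_{do(\xi)}(x)\quad\text{for all }\xi\in T_0B.
\end{equation}

We call a component of $\K_g$ \emph{birational} if its general member has smooth source and is birational onto its image. The following facts are essentially known, cf. \cite{DS}; the rigidity of hyperelliptic curves goes back to Pirola \cite{Pi}.

\begin{lemma}\label{lemma:general}
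{\rm (i)} If $g\geq 3$, a general member $f:C\to S$ of a birational component of $\K_g$ is an immersion, $C$ is not hyperelliptic, and all singular points of $f(C)$ are ordinary.

{\rm (ii)} A component of $\K_3$ whose general member has smooth source is birational.
\end{lemma}

\begin{proof}
By a lemma of Arbarello and Cornalba \cite{AC}, the tangent space at a general point of a reduced family of pairwise distinct birational maps injects into the sections of the normal sheaf modulo torsion. Here this quotient is $\omega_C(-R)$, where $R$ is the ramification divisor of $f$. So such a family has dimension at most $g$, and equality forces $R=0$. By \eqref{eq:dim}, the map $f$ in (i) is an immersion.

If $C$ is hyperelliptic, a translate of $f$ intertwines the hyperelliptic involution with $-1$, and gives a rational curve on the Kummer surface of $S$. A $K3$ surface contains only countably many rational curves. Hence such maps form countably many orbits under translation and cannot fill up a component of dimension $g\geq 3$.

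Let $x\neq y$ have the same image $o$. As $f$ is general, $x$, $y$ and $o$ extend holomorphically over $B$. Since $do(\tau_v)=v$, the kernel of $do$ has codimension $2$ and meets $W$ trivially. It lies in $H^0(\omega_C(-x-y))$ by \eqref{eq:section}, and equals this space because $C$ is not hyperelliptic. Thus no nonzero $v$ is tangent to both branches. This proves (i).

A nonbirational member of $\K_3$ with smooth source has ample image, of geometric genus at least $2$. It is therefore an \'etale double cover of a genus $2$ curve followed by a birational map. By the first paragraph such maps depend on at most two parameters, and (ii) follows from \eqref{eq:dim}.
\end{proof}

A \emph{triple} of a map $f:X\to S$ is a set of three distinct points of $X$ with the same image. Its points may be nodes of $X$.

\begin{lemma}\label{lemma:test}
Let $f:X\to S$ be an unramified member of $\K_g$. If every triple of $f$ imposes independent conditions on $H^0(\omega_X)$, then a general deformation of $f$ has no triples.
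\end{lemma}

\begin{proof}
As $\X\to S\times B$ is unramified, the diagonal is open and closed in $\X\times_{S\times B}\X$. Hence the space $Z$ of ordered triples of the maps $f_t$ is proper over $B$. Near a triple $(x,y,z)$ of $f$, it is the locus $\Phi_x=\Phi_y=\Phi_z=0$ in $S\times B$. These equations have independent differentials by \eqref{eq:dPhi}. After shrinking $B$ we get $\dim Z\leq g-1$, so $Z$ does not dominate $B$.
\end{proof}

\begin{cor}\label{cor:glue}
Let $f:C\to S$ be a member of $\K_g$ with smooth source which is an immersion and is birational onto its image. Let $X$ be obtained by gluing two points of $C$ having the same image and distinct tangent directions. If every triple of $X\to S$ imposes independent conditions on $H^0(\omega_X)$, then $|L|$ contains an integral nodal curve of geometric genus $g+1$.

In particular, if $V_{|L|,\delta}(S)\neq\emptyset$, then $V_{|L|,\delta'}(S)\neq\emptyset$ for all $0\leq\delta'\leq\delta$.
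\end{cor}

\begin{proof}
The map $X\to S$ is unramified. A general deformation of it has smooth source, and is birational onto its image because reducedness of the image divisor is an open condition. By Lemmas \ref{lemma:general}(i) and \ref{lemma:test} its image is nodal.
\end{proof}

\section{Triple points of curves of genus three}\label{sec:triple}

Let $f:X\to S$ be an unramified member of $\K_3$ such that $\omega_X$ is globally generated. Choose a section of $\omega_{\X/B}$ that does not vanish at any node or on any component of $X$. Summing in $S$ the images of its four zeros on $X_t$ defines a holomorphic map
\[
\kappa:B\longrightarrow S .
\]
If $X_t$ is smooth, then $\kappa(t)$ can be computed from any canonical divisor, since every morphism $\PP^2\to S$ is constant. We have $d\kappa(\tau_v)=4v$. Hence $\kappa$ is a submersion, and $\ker d\kappa$ is generated by a holomorphic family of sections
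\[
\eta_t\in H^0(\omega_{X_t})\setminus W .
\]

Now let $f:C\to S$ be a general member of a birational component of $\K_3$, and set $\eta:=\eta_0$. Let $T=\{x,y,z\}$ be a triple with image $o$. By generality, these points extend holomorphically over $B$. As in the proof of Lemma \ref{lemma:general}, the kernel of $do$ is spanned by a section $\xi_T\notin W$, which vanishes on $T$. Its divisor is $x+y+z+w_T$ for some point $w_T$, the \emph{residual point} of $T$. Therefore
\begin{equation}\label{eq:abel}
3\,o(t)+f_t(w_T(t))=\kappa(t)\quad\text{for all }t\in B.
\end{equation}
Again by generality, any coincidence among points of triples and residual points that holds on $C$ holds identically over $B$.

\begin{prop}\label{prop:residual}
Let $T\neq T'$ be triples of $f$, with images $o$ and $o'$. Then:
\begin{itemize}
\item[(i)] $\eta$ vanishes at the residual point of every triple;
\item[(ii)] $w_{T}\neq w_{T'}$;
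\item[(iii)] if $o\neq o'$, then $w_{T'}\notin T$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Set $v:=d\kappa(\xi_T)$. By \eqref{eq:abel}, this is also the derivative of $f_t(w_T(t))$ along $\xi_T$. Hence \eqref{eq:section} gives $\tau_v(w_T)=\xi_T(w_T)=0$. The section $\xi_T-\frac14\tau_v$ is nonzero and lies in $\ker d\kappa$, so it is a multiple of $\eta$. It vanishes at $w_T$.

(ii) If $w_T=w_{T'}$, then $3o(t)=3o'(t)$ by \eqref{eq:abel}, whence $do=do'$. Thus $\xi_T$ and $\xi_{T'}$ have the same divisor, and $T=T'$.

(iii) Assume that $w_{T'}\in T$. Then \eqref{eq:abel} for $T'$ reads $3o'(t)+o(t)=\kappa(t)$. By (i) and (ii), both $\eta$ and $\xi_T$ vanish at the two distinct points $w_T$ and $w_{T'}$. They are proportional, as $C$ is not hyperelliptic. So $\xi_T$ is killed by $do$ and $d\kappa$, hence also by $do'$. It then vanishes at the six points of $T\cup T'$, which is absurd.
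\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus3}]
The normalization map of $C$ is a general member of a birational component of $\K_3$. By Lemma \ref{lemma:general}(i) the singularities of $C$ are ordinary. By Proposition \ref{prop:residual}(i)--(ii) there are at most four triples, and a point of multiplicity $m$ accounts for $\binom m3$ of them.
\end{proof}

\section{Severi varieties in genus at least four}\label{sec:severi}

\subsection{Principal covers}\label{ssec:covers}
In a suitable basis of $\Lambda$, the class of $L$ in $H_2(S,\ZZ)=\bigwedge^2\Lambda$ is $d_1\,e_1\wedge e_2+d_2\,e_3\wedge e_4$. Choose sublattices $M\subset\langle e_1,e_2\rangle$ and $M'\subset\langle e_3,e_4\rangle$ of indices $d_1$ and $d_2$, and consider the isogeny
\[
\pi:A:=V/(M\oplus M')\longrightarrow S
\]
of degree $n$. Then $[L]=\pi_*\theta$ for an integral class $\theta$. From $\pi^*[L]=n\theta$ we see that $\theta$ is ample with $\theta^2=2$, so it is the class of a principal polarization $\Theta$.

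We call $\pi$ a \emph{principal cover} if moreover $G:=\ker\pi$ is generated by two elements. This holds if $M$ and $M'$ have cyclic quotients, so principal covers always exist. If $d_1=1$, it holds for all choices of $M'$; their number is the sum $\sigma(n)$ of the divisors of $n$. By \cite[Cor. 11.8.2]{BL} there are two cases.

\emph{The Jacobian case}: $\Theta$ is a smooth curve of genus $2$ and $A$ is its Jacobian. The map $\Theta\to S$ is an immersion. It is birational onto its image, as no nontrivial translation preserves $\Theta$. Every $\gamma\in G\setminus\{0\}$ is a difference $q-q'$ of two points of $\Theta$, because $\Theta$ meets $\Theta+\gamma$, and these points have the same image in $S$.

\emph{The product case}: $A$ is a product of two elliptic curves and $\Theta$ is their union. We then obtain a decomposition
\begin{equation}\label{eq:dec}
L\equiv a_1F_1+a_2F_2,
\end{equation}
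where $F_1,F_2\subset S$ are distinct elliptic subgroups and $a_1,a_2\geq 1$.

\subsection{Gluing two elliptic curves}\label{ssec:banana}
Given any decomposition \eqref{eq:dec}, choose isogenies $\pi_i:E_i\to F_i$ of degrees $a_i$ and set
\[
s:=F_1\cdot F_2,\qquad H_i:=\ker\pi_i,\qquad G_i:=\pi_i^{-1}(F_1\cap F_2).
\]
Then $n=a_1a_2s$, $|G_1|=a_1s=L\cdot F_2$ and $|G_2|=a_2s=L\cdot F_1$. The pairs $(\gamma_1,\gamma_2)\in G_1\times G_2$ with $\pi_1(\gamma_1)=\pi_2(\gamma_2)$ form a group that surjects onto both $G_i$. Such a pair is a \emph{gluing datum} if $\gamma_1\neq0$ and $\gamma_2\neq 0$. Gluing data exist if $(S,L)$ is not split, since then both $G_i$ are nontrivial and a group is never the union of two proper subgroups.

Identifying $0\in E_1$ with $0\in E_2$, and $\gamma_1$ with $\gamma_2$, we get a curve $X(\gamma_1,\gamma_2)$ of arithmetic genus $3$. The $\pi_i$ define an unramified map $X(\gamma_1,\gamma_2)\to S$. Both nodes are nonseparating, so by Lemma \ref{lemma:general}(ii) this map lies on a birational component of $\K_3$.

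\begin{lemma}\label{lemma:exist}
If $(S,L)$ is not split and $n\geq 2$, then $\K_3$ has a birational component.
\end{lemma}

\begin{proof}
Take a principal cover. The product case has just been treated. In the Jacobian case, glue two points of $\Theta$ with the same image to get a member of $\K_3$. The nearby members with singular source arise in the same way from deformations of $\Theta\to S$, so they depend on two parameters only. We conclude by \eqref{eq:dim} and Lemma \ref{lemma:general}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Necessity was explained in the introduction. Assume that $(S,L)$ is not split and $p\geq4$. By Corollary \ref{cor:glue} it suffices to find an integral nodal curve of genus $3$ or $4$ in $\{L\}$. Let $f:C\to S$ be a general member of a birational component of $\K_3$. If it has no triples, we are done. Otherwise choose a triple $T=\{x,y,z\}$ and let $X$ be obtained from $C$ by gluing $x$ and $y$. We check the hypothesis of Corollary \ref{cor:glue}, using Theorem \ref{thm:genus3}.

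If $f(C)$ has a quadruple point, then $X$ has only one triple, consisting of the node and two smooth points. The sections of $\omega_X$ vanishing at the node form the hyperplane $H^0(\omega_C)$. They separate the two smooth points, because $C$ is not hyperelliptic.

If not, the triples of $X$ are the triples $T'$ of $f$ lying over the other triple points. We have $\omega_C(x+y-T')\simeq\O_C(x+y+w_{T'})$. So $T'$ fails to impose independent conditions on $H^0(\omega_X)=H^0(\omega_C(x+y))$ only if $h^0(x+y+w_{T'})\geq 2$, that is, only if a canonical divisor contains $x+y+w_{T'}$. The only canonical divisor containing $x+y$ is $x+y+z+w_T$. Hence $w_{T'}\in\{z,w_T\}$, which contradicts Proposition \ref{prop:residual}(ii)--(iii).
\end{proof}

\begin{example}\label{ex:genus2}
Let $S=F_1\times F_2$ and $L\equiv a_1F_1+a_2F_2$ with $a_1,a_2\geq 2$ coprime. This is a nonsplit polarization of type $(1,a_1a_2)$. Set $\Lambda_i:=H_1(F_i,\ZZ)$. Suppose that $|L|$ contains an integral curve with normalization $C$ of genus $2$. Then $J(C)=V/\Lambda'$ for a sublattice $\Lambda'\subset\Lambda$, with theta class $[L]\in\bigwedge^2\Lambda'$. Contracting $[L]$ with the dual of $\Lambda$ gives $a_1\Lambda_1\oplus a_2\Lambda_2\subset\Lambda'$. By coprimality, $\Lambda'=(\Lambda'\cap\Lambda_1)\oplus(\Lambda'\cap\Lambda_2)$. So $J(C)$ is a product as a polarized surface, a contradiction. Hence $V_{|L|,p-2}(S)=\emptyset$.
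\end{example}

\section{Nodal curves of genus three: the Jacobian case}\label{sec:jac}

In this section $\pi:A\to S$ is a principal cover with $\Theta$ smooth.

\begin{prop}\label{prop:jaceven}
If $n$ is even, then $V_{|L|,p-3}(S)\neq\emptyset$.
\end{prop}

\begin{proof}
Choose $\gamma\in G$ of order $2$ and let $\pi':S':=A/\langle\gamma\rangle\to S$ be the induced isogeny. The image $D\subset S'$ of $\Theta$ is integral with $D^2=4$. So $|D|$ is a pencil with base scheme of length $4$. This scheme is invariant under the group $K(D)\simeq(\ZZ/2)^2$ of translations preserving $\O_{S'}(D)$, hence it is a reduced orbit $\{b_1,\dots,b_4\}$. A general $C\in|D|$ is smooth of genus $3$, with canonical divisor $b_1+\dots+b_4$.

The translates of the maps $C\to S$ form a three-dimensional family of unramified maps. This family is dense in a component of $\K_3$, which is birational by Lemma \ref{lemma:general}(ii). Along the pencil $\kappa$ is constant. So $\eta$ is the tangent direction to the pencil, and its divisor is $b_1+\dots+b_4$.

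Suppose that a general member has a triple $T$ with image $o$. By Proposition \ref{prop:residual}(i), $w_T$ is a base point. By \eqref{eq:abel}, $o$ is then constant along the pencil. So $\xi_T$ is proportional to $\eta$, and $T$ consists of the other three base points. Their differences generate $K(D)$, whence $K(D)\subset\ker\pi'$. The inverse image of $K(D)$ in $A$ is thus a subgroup of $G$ of order $8$. It lies in $K(2\Theta)=A[2]$, because $D$ pulls back to the class of $2\Theta$. This is impossible, since $G$ is generated by two elements.
\end{proof}

\begin{example}\label{ex:quadruple}
If the curves of the pencil $|D|$ are instead mapped to $S'/K(D)$, the four base points get identified. We obtain a maximal family of genus $3$ curves, with $n=8$, whose general member has a quadruple point.
\end{example}

For large $n$ we use the rank zero case of \cite[Thm. 1.1]{GGK}.

\begin{thm}[Gao--Ge--K\"uhne]\label{thm:GGK}
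For all $m$ and $d$ there is a constant $c(m,d)$ as follows. If $Y$ is an irreducible subvariety of degree $d$ in a polarized complex abelian variety of dimension $m$, then the torsion points of $Y$ are covered by at most $c(m,d)$ translates of abelian subvarieties contained in $Y$.
\end{thm}

\begin{prop}\label{prop:jaclarge}
There is an absolute constant $n_1$ such that $V_{|L|,p-3}(S)\neq\emptyset$ if $n\geq n_1$.
\end{prop}

\begin{proof}
Translate $\Theta$ so that its hyperelliptic involution $\iota$ is induced by $-1$. We recall that, for points of $\Theta$ with $x\neq y$,
\begin{equation}\label{eq:diff}
x'-y'=x-y\quad\Longrightarrow\quad (x',y')=(x,y)\ \text{ or }\ (x',y')=(\iota y,\iota x).
\end{equation}
In this proof ``bounded'' means bounded by an absolute constant.

We first show that $\Theta\to S$ has a bounded number of triples. Let $Y\subset A^2$ be the image of $\Theta^3$ under $(x,y,z)\mapsto(x-y,x-z)$; its degree does not depend on $\Theta$. Let $U\subset A^2$ be the open set of pairs of distinct nonzero points. By \eqref{eq:diff}, the ordered sets of three distinct points of $\Theta$ map bijectively onto $Y\cap U$. A positive-dimensional translate of an abelian subvariety contained in $Y$ and meeting $U$ would therefore admit a nonconstant rational map to $\Theta$, which is impossible. By Theorem \ref{thm:GGK}, $Y\cap U$ contains a bounded number of torsion points. The triples map to $G^2\cap Y\cap U$, so the assertion follows.

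For each $\gamma\in G\setminus\{0\}$ choose $q,q'\in\Theta$ with $q-q'=\gamma$. We claim that all but a bounded number of $\gamma$ satisfy:
\begin{itemize}
\item[(1)] $q'\neq\iota q$;
\item[(2)] $q$ and $q'$ belong to no triple;
\item[(3)] $h^0(T-q-q')=0$ for every triple $T$.
\end{itemize}
If (1) fails, then $2q=\gamma$, so $q$ is a torsion point of $\Theta$ and Theorem \ref{thm:GGK} applies. The claim for (2) has just been proved. For (3) we may fix $T$. If $|T|$ has a base point, then $|T|=|\omega_\Theta|+z$ with $z\in T$, and (3) follows from (1) and (2).

Otherwise, the pairs $(q,q')$ violating (3) lie on a curve $\Gamma\subset\Theta^2$ that is finite of degree $2$ over both factors and does not contain the diagonal. Its components have geometric genus at least $2$. The involution $(q,q')\mapsto(\iota q',\iota q)$ fixes no point of $\Gamma$, because no member of the base point free pencil $|T|$ contains a canonical divisor. By \eqref{eq:diff}, the difference map from a component of $\Gamma$ to its image in $A$ is thus either birational or, after normalization, an \'etale double cover. In both cases the image has geometric genus at least $2$. Its degree is bounded, since the numerical class of $\Gamma$ is fixed. The claim follows from Theorem \ref{thm:GGK}.

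If $n=|G|$ is large, we may therefore choose $\gamma$ satisfying (1)--(3). By (1) the tangent directions at $q$ and $q'$ differ. Let $X$ be obtained by gluing these points. By (2), its triples are those of $\Theta$. By (3) and Riemann--Roch, each of them satisfies $h^0(\omega_\Theta(q+q'-T))=0$, that is, it imposes independent conditions on $H^0(\omega_X)$. Corollary \ref{cor:glue} concludes the proof.
\end{proof}

\section{Nodal curves of genus three: the product case}\label{sec:prod}

\subsection{An elliptic function}
Let $E$ be an elliptic curve with uniformizing coordinate $u$ and Weierstrass functions $\wp$ and $\zeta$. For $\gamma\in E\setminus\{0\}$ we set
\begin{align*}
\varphi_\gamma(u)&:=\zeta(u)+\zeta(\gamma-u)-\zeta(\gamma)=-\frac12\,\frac{\wp'(u)+\wp'(\gamma)}{\wp(u)-\wp(\gamma)}\\
&\phantom{:}=\frac1u+\wp(\gamma)\,u-\frac12\wp'(\gamma)\,u^2+O(u^3).
\end{align*}
The functions with at most simple poles at $0$ and $\gamma$, and no other poles, are spanned by $1$ and $\varphi_\gamma$. They are all invariant under $u\mapsto\gamma-u$. Comparing polar parts gives
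\[
(\varphi_\gamma')^2=\varphi_\gamma^4-6\wp(\gamma)\varphi_\gamma^2+4\wp'(\gamma)\varphi_\gamma+\mathrm{const}.
\]
Hence the four critical values $r_j$ of $\varphi_\gamma$ satisfy
\begin{equation}\label{eq:crit}
\sum r_j=0,\qquad \sum r_j^3=-12\,\wp'(\gamma).
\end{equation}
The two zeros $z,z'$ of $\varphi_\gamma$ add up to $\gamma$ in $E$, and together with $-\gamma$ they form a fiber of $\wp'$.

Let $\Gamma\subset E$ be a finite subgroup. We say that $\gamma\in\Gamma\setminus\{0\}$ is \emph{bad} if $z,z'\in\Gamma$ and either $z=z'$ or $\wp(\gamma)=0$. If $z=z'$, then $\wp''(z)=0$ and $\gamma=2z$. So there are at most $4+2=6$ bad elements. We call $(E,\Gamma)$ \emph{special} if $j(E)=0$ and $\Gamma\simeq\ZZ/3$ is the kernel of $\sqrt{-3}$.

\begin{lemma}\label{lemma:notbad}
If $\Gamma\neq0$ and $(E,\Gamma)$ is not special, then some element of $\Gamma\setminus\{0\}$ is not bad.
\end{lemma}

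\begin{proof}
Assume that all are bad. Let $D$ be the fiber of $\wp'$ through a point of $\Gamma\setminus\{0\}$; it is supported on $\Gamma$. The three values of $\wp$ on $D$ add up to zero, and distinct points of $D$ give distinct values. For each $a\in D$ the element $-a$ is bad, so either $D-a$ is a double point or $\wp(a)=0$. This excludes that $D$ is reduced. It also excludes $D=2a+a'$ with $a\neq a'$, as we would get $\wp(a)=0$ and then $\wp(a')=0$. Hence $D=3a$ and $\wp(a)=0$. It follows that the Weierstrass equation of $E$ has no linear term, and that $\Gamma\setminus\{0\}$ consists of the two zeros of $\wp$. So $(E,\Gamma)$ is special.
\end{proof}

\subsection{Smoothing two elliptic curves}
We use the notation of \S\ref{ssec:banana}. Fix a gluing datum, set $c:=\pi_1(\gamma_1)=\pi_2(\gamma_2)$, and let $B$ be the Kuranishi space of $f:X=X(\gamma_1,\gamma_2)\to S$. Choose linear coordinates $(u,v)$ on $V$ whose axes are tangent to $F_1$ and $F_2$. Then $u$ uniformizes $E_1$ and $v$ uniformizes $E_2$. Let $\wp_i$ be the corresponding Weierstrass functions and set $\varphi_i:=\varphi_{\gamma_i}$.

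Let $\Delta\subset B$ be the smooth curve $\kappa=\kappa(0)$, with tangent vector $\eta_0$. Every small deformation of $f$ is a translate of a member of $\Delta$. Near a compact subset of $E_1\setminus\{0,\gamma_1\}$ the family over $\Delta$ lifts to the covering $E_1\times\CC$ of $S$, where it is a family of graphs. So it is parametrized by
\[
u\longmapsto\pi_1(u)+(0,h_1(u,t)),\qquad h_1(u,0)=0.
\]
The Taylor coefficients of $h_1$ in $t$ are holomorphic on $E_1\setminus\{0,\gamma_1\}$. In the same way we have $v\mapsto\pi_2(v)+(h_2(v,t),0)$ along $E_2$.

\begin{lemma}\label{lemma:expansion}
For a suitable coordinate $t$ on $\Delta$ and some $\alpha_1\in\CC$, we have
\begin{gather}
h_1(\gamma_1-u,-t)=-h_1(u,t),\label{eq:sym}\\
h_1=t\varphi_1+t^3\Big(\wp_2(\gamma_2)\big(\varphi_1^3+3\wp_1'(\gamma_1)\big)+\alpha_1\varphi_1\Big)+O(t^4).\label{eq:exp}
\end{gather}
The same formulas hold with the indices exchanged.
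\end{lemma}

\begin{proof}
Write $h_1=t\phi+t^2\psi+t^3\chi+O(t^4)$. Up to a nonzero factor, $\phi\,du$ is the restriction of $\eta_0$ to $E_1$. As $\eta_0\notin W$, it has nonzero residues, so $\phi$ has simple poles at $0$ and $\gamma_1$.

The involution $\iota$ of $X$ given by $x\mapsto\gamma_i-x$ on $E_i$ satisfies $f\circ\iota=c-f$. Hence $f_t\mapsto c-f_t$ defines an involution of $B$. It sends $\kappa$ to $4c-\kappa$, and $\kappa(0)=2c$, so it preserves $\Delta$. Choose $t$ such that it acts by $t\mapsto\epsilon t$ with $\epsilon=\pm1$. Then $h_1(\iota u,\epsilon t)=-h_1(u,t)$. Since $\phi$ is $\iota$-invariant, $\epsilon=-1$. This proves \eqref{eq:sym}, and shows that $\psi$ is anti-invariant and $\chi$ is invariant under $\iota$.

For $t\neq0$, the four zeros of the holomorphic form $f_t^*dv$ are the critical points $u_j(t)$ of $h_1(\cdot,t)$ near the four critical points of $\phi$. Computing the constant function $\kappa$ with this canonical divisor yields
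\begin{equation}\label{eq:sumcrit}
\sum_{j=1}^4h_1(u_j(t),t)=0 .
\end{equation}

Near the node $0$, the local equation of the family is a deformation of $uv=0$. Multiplying it by units, we may remove the other terms divisible by $uv$ order by order in $t$. It then reads
\begin{equation}\label{eq:node}
uv=\sum_{j=1}^3t^j\big(k_j+uP_j(u)+vQ_j(v)\big)+O(t^4),\qquad k_j\in\CC.
\end{equation}
We substitute $v=h_1(u,t)$, for small $u\neq0$, and compare powers of $t$.

At order one we get $\phi=k_1/u+P_1(u)$. So $k_1\neq0$, and we rescale $t$ to make $k_1=1$. Then $\phi-\varphi_1$ is a constant, which vanishes by \eqref{eq:sumcrit} and \eqref{eq:crit}. The same argument on $E_2$ gives $1/v+Q_1(v)=\varphi_2(v)$, whence $Q_1(v)=\wp_2(\gamma_2)v+O(v^2)$.

At order two we get $\psi=k_2/u+P_2(u)$. Thus $\psi$ has at most a simple pole at $0$, and by symmetry at $\gamma_1$. It is then both invariant and anti-invariant, so $\psi=0$, $k_2=0$ and $P_2=0$. Likewise $Q_2=0$.

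At order three we get
\[
\chi=\frac{k_3}{u}+P_3(u)+\wp_2(\gamma_2)\frac{\varphi_1^2}{u}=\wp_2(\gamma_2)\varphi_1^3+O(1/u).
\]
As $\chi$ is invariant, $\chi=\wp_2(\gamma_2)\varphi_1^3+\alpha_1\varphi_1+\beta$ for some constants $\alpha_1,\beta$. The coefficient of $t^3$ in \eqref{eq:sumcrit} is $\sum\chi(u_j(0))$. By \eqref{eq:crit}, its vanishing means that $\beta=3\wp_2(\gamma_2)\wp_1'(\gamma_1)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Assume that the image of a general deformation of $f$ is not nodal. Then, after possibly exchanging the indices, there is an $x\in G_1$ with
\begin{equation}\label{eq:half}
2x-\gamma_1\in H_1\setminus\{0\},
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(a)] $\varphi_2$ has a double zero, and it lies in $G_2$;
\item[(b)] both zeros of $\varphi_i$ lie in $G_i$ for $i=1,2$, and
$\wp_2(\gamma_2)\wp_1'(\gamma_1)=\wp_1(\gamma_1)\wp_2'(\gamma_2)=0$.
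\end{itemize}
\end{prop}

\begin{proof}
For small $t\in\Delta\setminus\{0\}$, the map $f_t$ is a general member of a birational component, so it has a triple. The space of triples is proper over $\Delta$, as in the proof of Lemma \ref{lemma:test}. Hence there is a triple $T(t)$ depending holomorphically on a root of $t$ and tending to a triple $\{x,y,z\}$ of $f$. Let $o(t)$ be its image. We use $(u,v)$ as local coordinates centered at $o(0)$.

None of $x,y,z$ is a node. Indeed, at least one of them is a smooth point, say on $E_1$. So the coordinates of $o(t)$ satisfy $v=O(t)$ and $u\to0$, whence $uv/t\to0$. On the other hand, by \eqref{eq:node} and the symmetry $\iota$, points tending to a node satisfy $uv/t\to\pm1$.

We may thus assume that $x,y\in E_1$. Since both branches pass through $o(t)$, we have
\begin{equation}\label{eq:double}
h_1(x+\varepsilon,t)/t=h_1(y+\varepsilon,t)/t,
\end{equation}
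where $\varepsilon$ is the first coordinate of $o(t)$. In the limit $\varphi_1(x)=\varphi_1(y)$, so $y=\gamma_1-x$. As $\varphi_1$ has degree $2$, the third point $z$ lies on $E_2$. Therefore $x,y\in G_1$, $z\in G_2$ and $x-y\in H_1\setminus\{0\}$, which is \eqref{eq:half}. Set $z':=\gamma_2-z\in G_2$.

Let $\xi\in H^0(\omega_X)$ be a nonzero limit of multiples of the sections $\xi_{T(t)}$. It vanishes at $x,y,z$. It does not vanish identically on a component, because it would then be a nonzero holomorphic form on the other one. So its zeros are $x,y,z,z'$, and the residual point of $T(t)$ tends to $z'$. By Proposition \ref{prop:residual}(i), $\eta_0$ vanishes at $z'$. Hence the zeros of $\varphi_2$ are $z$ and $z'$. If $z=z'$ we are in case (a).

Assume that $z\neq z'$. As $x\neq y$, we have $\varphi_1'(y)=-\varphi_1'(x)\neq0$. So \eqref{eq:double} has a unique small solution $\varepsilon(t)$, holomorphic in $t$. By uniqueness and \eqref{eq:sym}, $\varepsilon(-t)=-\varepsilon(t)$ and $o(-t)=c-o(t)$. The branch near $z$ passes through $o(t)$ for all $t$. By \eqref{eq:sym} for $h_2$, so does the branch near $z'$. Thus $o(t)$ is a quadruple point, and its fourth preimage is the residual point of $T(t)$ by \eqref{eq:section}. Now \eqref{eq:abel} gives $4o(t)=\kappa(0)$, so $o(t)$ is constant. This means that $h_1(x,t)=h_2(z,t)=0$ for all $t$. The coefficients of $t$ and $t^3$ in \eqref{eq:exp} give (b).
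\end{proof}

\subsection{The choice of the gluing datum}
We call a decomposition \eqref{eq:dec} \emph{exceptional} if, up to exchanging the indices, $s=3$, $a_2=1$ and $a_1\geq4$.

\begin{prop}\label{prop:prod}
Assume that $(S,L)$ is not split and has a nonexceptional decomposition \eqref{eq:dec}. If $n$ is even or $n>170$, then $V_{|L|,p-3}(S)\neq\emptyset$.
\end{prop}

\begin{proof}
Choose the isogenies $\pi_i$ with cyclic kernels. If $s=1$ and $a_i=3$, at most one of the four isogenies of degree $3$ onto $F_i$ makes $(E_i,G_i)$ special, and we choose another one. Thus $(E_i,G_i)$ can be special only if $s=3$ and $a_i=1$. We look for a gluing datum violating the conclusion of Proposition \ref{prop:criterion} for both orders of the indices.

\emph{The case $n>170$.} We may assume that $|G_2|\leq|G_1|$. It suffices that neither $\gamma_i$ is bad and that $\gamma_1$ does not have order $2$. Indeed, (a) then fails for both orders, and (b) would give $\wp_2(\gamma_2)\neq0$ and hence $\wp_1'(\gamma_1)=0$. Counting $0$, we must avoid at most $10$ values of $\gamma_1$ and $7$ values of $\gamma_2$. If $|G_2|>17$, this is possible because $10/|G_1|+7/|G_2|<1$. If $|G_2|\leq17$, then $a_1=n/|G_2|>10$. The decomposition is not exceptional, so $(E_2,G_2)$ is not special, and Lemma \ref{lemma:notbad} provides $\gamma_2$. One of the $a_1$ compatible values of $\gamma_1$ is then suitable.

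\emph{The case where $s$ is even.} Choose $c$ not divisible by $2$ in the group $F_1\cap F_2$, and any preimages $\gamma_i$ of it. Then \eqref{eq:half} fails for both orders.

\emph{The case where $n$ is even and $s$ is odd.} We may assume that $a_1$ is even. The Sylow $2$-subgroup of $G_i$ lies in $H_i$, so it is cyclic. If $\gamma_i$ has order $2$, the zeros of $\varphi_i$ are the other two points of order $2$ of $E_i$. Hence
\begin{equation}\label{eq:two}
\wp_i'(\gamma_i)=0\quad\Longrightarrow\quad\text{no zero of $\varphi_i$ lies in $G_i$.}
\end{equation}
If $a_2$ is even, take $\gamma_i\in H_i$ of order $2$ for $i=1,2$. Then (a) and (b) fail by \eqref{eq:two}.

If $a_2$ is odd and $(E_2,G_2)$ is not special, take $\gamma_2$ nonzero and not bad. Since $H_1\not\subset 2G_1$, there is a compatible $\gamma_1\notin2G_1$. Then $\varphi_1$ has no double zero in $G_1$, so (a) fails for both orders. As before, (b) would give $\wp_1'(\gamma_1)=0$, contradicting \eqref{eq:two}.

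Finally, if $(E_2,G_2)$ is special, then $s=3$ and $a_2=1$. The decomposition is not exceptional, so $a_1=2$ and $G_1\simeq\ZZ/6$. Take $\gamma_1$ of order $3$ and the compatible $\gamma_2$. Then $2x-\gamma_1$ has odd order for all $x\in G_1$, and $H_2=0$. So \eqref{eq:half} fails for both orders.
\end{proof}

\begin{lemma}\label{lemma:avoid}
Every polarized abelian surface has a principal cover that either falls in the Jacobian case or yields a nonexceptional decomposition.
\end{lemma}

\begin{proof}
We may assume that there is an exceptional decomposition $L\equiv a_1F_1+F_2$. Then $L\cdot F_1=3$ and $n=3a_1\geq12$. No other elliptic subgroup $F$ has $L\cdot F=3$, as the Hodge index theorem would give $36\geq L^2(F+F_1)^2\geq48$. Moreover, if $L\equiv aF_1+a'F'$ is a decomposition, then $(L-aF_1)^2=0$ gives $a=a_1$, and so $a'=1$ and $F'=F_2$. Hence there is only one exceptional decomposition.

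The integer $d_1$ divides $L\cdot F_1=3$. If $d_1=3$, then $9$ divides $n$, so the primitive class $F_2\equiv L-a_1F_1$ would be divisible by $3$. Thus $d_1=1$, and \S\ref{ssec:covers} provides $\sigma(3a_1)$ principal covers. The lattice of a cover yielding the exceptional decomposition is the direct sum of $H_1(F_2,\ZZ)$ and a sublattice of index $a_1$ in $H_1(F_1,\ZZ)$. There are only $\sigma(a_1)<\sigma(3a_1)$ such lattices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Set $n_0:=\max\{n_1,171\}$ and assume that $(S,L)$ is not split. Take a principal cover as in Lemma \ref{lemma:avoid}. Then $V_{|L|,p-3}(S)\neq\emptyset$, by Propositions \ref{prop:jaceven} and \ref{prop:jaclarge} in the Jacobian case and by Proposition \ref{prop:prod} in the product case. The smaller values of $\delta$ follow from Corollary \ref{cor:glue}.
\end{proof}

Our results leave the following open.

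\begin{question}
Is $V_{|L|,p-3}(S)$ nonempty for every nonsplit $(S,L)$ with $n$ odd and $1<n<n_0$?
\end{question}

By Lemma \ref{lemma:exist} and Theorem \ref{thm:genus3}, in these cases $|L|$ still contains integral curves of genus $3$ that are nodal away from at most four points.

\end{document}
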